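\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\artanh}{artanh}

\theoremstyle{plain}
\newtheorem{theoremAlph}{Theorem}
\renewcommand{\thetheoremAlph}{\Alph{theoremAlph}}
\newtheorem{corollaryAlph}[theoremAlph]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Perelman gluing with non-strict curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
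\maketitle

\begin{abstract}
We show that manifolds with $Ric_k\ge\kappa$ can be glued with no loss in the lower bound if the sum of their second fundamental forms is positive definite. This includes non-negative sectional curvature, and there is a corresponding result for $k$-non-negative Ricci curvature. Our theorem contains the gluing theorem of Reiser and Wraith. We also prove, for every $k$, that its boundary condition is necessary for approximation in a H\"older norm. An example shows that local smoothing can fail when neither the curvature inequality nor the boundary inequality is strict.
\end{abstract}

\section{Introduction}

The subject of this paper is the behaviour of lower bounds for the following curvatures under gluing. A symmetric bilinear form on a Euclidean space is called \emph{$k$-positive} (\emph{$k$-non-negative}) if the sum of its $k$ smallest eigenvalues is positive (non-negative).

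\begin{definition}
Let $p$ be a point of a Riemannian manifold of dimension $n\ge2$.
\begin{enumerate}
\item For $1\le k\le n-1$, let $Ric_k(p)$ be the least value of the sum of sectional curvatures $\sum_{i=1}^kK(v,e^i)$, where $v,e^1,\dots,e^k\in T_pM$ are orthonormal.
\item For $1\le k\le n$, let $scal_k(p)$ be the sum of the $k$ smallest eigenvalues of the Ricci tensor at $p$.
\end{enumerate}
\end{definition}

Thus $Ric_1$ is the least sectional curvature, $Ric_{n-1}=scal_1$ is the least Ricci curvature, and $scal_n$ is the scalar curvature.

Perelman \cite{Pe} showed that two manifolds of positive Ricci curvature can be glued along isometric boundaries if the sum of their second fundamental forms is positive definite. Reiser and Wraith \cite[Theorem A and Corollary B]{RW} extended this to all the conditions $Ric_k>\kappa$ and $scal_k>\kappa$. Their construction uses up some curvature, so from non-negatively curved pieces it produces only almost non-negative curvature \cite[Corollary C]{RW}. Our first aim is to remove this loss. Our second aim is to determine how far the hypotheses can be weakened.
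\smallskip

We now fix the setting. Let $(M_1,h_1)$ and $(M_2,h_2)$ be $n$-manifolds whose compact boundaries have been identified, by an isometry, with a manifold $X$. Write $M=M_1\cup_XM_2$ and $h=h_1\cup h_2$. The two normal collars determine the smooth structure on $M$ and a coordinate $t$ near $X$, negative on $M_1$, with $h=dt^2+h_t$. Put
\[
A=\II_{\partial M_1}+\II_{\partial M_2},\qquad \hat A=A+(\tr A)\,dt^2,
\]
where signs are chosen so that Euclidean balls have $\II>0$. Note that $A$ is a form on $TX$, while $\hat A$ is a form on $TM|_X$.

\begin{definition}
The form $A$ is \emph{admissible} for $Ric_k$ if it is positive semi-definite, and admissible for $scal_k$ if $\hat A$ is $k$-non-negative. It is \emph{strictly admissible} if $A$ is positive definite, respectively if $\hat A$ is $k$-positive. Given a lower bound $\kappa$, a point $p\in X$ is \emph{degenerate} if $A(p)$ is not strictly admissible and the curvature in question equals $\kappa$ at $p$ for both $h_1$ and $h_2$.
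\end{definition}

In terms of $A$, admissibility for $scal_k$ means that $A$ is $k$-non-negative if $k\le n-2$, that $A\le2(\tr A)h$ if $k=n-1$, and that $\tr A\ge0$ if $k=n$.

\begin{theoremAlph}\label{main}
Let $\kappa\in\R$, and suppose that $A$ is admissible at every point of $X$.
\begin{enumerate}
\item If $h_1$ and $h_2$ have $Ric_k\ge\kappa$ and no point of $X$ is degenerate, then $M$ has a smooth metric with $Ric_k\ge\kappa$.
\item If $h_1$ and $h_2$ have $scal_k\ge\kappa$ and each component of $X$ contains a point that is not degenerate, then $M$ has a smooth metric with $scal_k\ge\kappa$.
\end{enumerate}
The new metric satisfies the strict inequality along $X$ and wherever $h$ does. It can be chosen equal to $h$ outside any given neighbourhood of $X$, and arbitrarily close to $h$ in $C^{0,\alpha}$ for any given $\alpha\in(0,1)$.
\end{theoremAlph}

If $h_1$ and $h_2$ satisfy the strict inequality, there are no degenerate points, and we recover the theorem of Reiser and Wraith. At the other extreme we obtain the following.

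\begin{corollaryAlph}\label{nonneg}
If $h_1$ and $h_2$ have non-negative sectional curvature and $A$ is positive definite, then $M$ has a smooth metric of non-negative sectional curvature that is positively curved along $X$. The same is true with the curvature operator in place of the sectional curvature.
\end{corollaryAlph}

Gluing theorems for open curvature conditions were also proved in \cite{Sc,BMN,Ch,BH}. The most general that we know are those of Frerichs \cite{Fr}, which treat open convex curvature cones, non-compact boundaries and families of metrics. Our boundary condition for $scal_{n-1}$, which is weaker than the one in \cite{RW}, is due to him. For non-strict bounds, the result in \cite{Sc} and the recent one in \cite{LLY} lose an arbitrarily small amount of curvature, as does \cite{RW}. No loss occurs in the category of Alexandrov spaces \cite{Ko}, or for doubles of convex manifolds of non-negative sectional curvature (see \cite{Gu} and the discussion in \cite{RW}). As far as we know, Corollary \ref{nonneg} and the non-strict case of Theorem \ref{main}(i) for $k<n-1$ are new. Part (ii) is more routine: a conformal deformation in the style of Ehrlich \cite{Eh} reduces it to the strict case.

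The proof of (i) rests on a term that the Gauss equation produces when the second fundamental form is interpolated. Reiser and Wraith noticed that this term has a favourable sign and discarded it \cite[Proposition 2.4]{RW}. We keep it, and choose the interpolation so that it dominates all errors, even at the edges of the smoothing region.
\smallskip

Next we show that the boundary condition is optimal for every $k$.

\begin{theoremAlph}\label{necessary}
Let $\alpha\in(0,1)$ and $p\in X$. Suppose that near $p$ the metric $h$ is a $C^{0,\alpha}$-limit of smooth metrics for which $Ric_k$ (respectively $scal_k$) is uniformly bounded below. Then $A(p)$ is admissible.

In particular, if $h_1$ and $h_2$ have $Ric_k>\kappa$ (respectively $scal_k>\kappa$), then $h$ is a $C^{0,\alpha}$-limit of smooth metrics with the same property if and only if $A$ is admissible.
\end{theoremAlph}

For $Ric_k$ this follows, even for weaker convergence, from Ketterer's work on the curvature-dimension condition \cite{Ke}. For scalar curvature it is a relative of Gromov's $C^0$-limit theorem \cite{Gr}. The cases that appear to be new are $scal_k$ with $1<k<n$.
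\smallskip

One would like to have Theorem \ref{main} with no assumption on degenerate points. This is false, even when $h$ is already $C^{1,1}$.

\begin{theoremAlph}\label{example}
There are complete $3$-manifolds $(M_1,h_1)$ and $(M_2,h_2)$ with $scal_2\ge0$, glued along tori with $A\equiv0$, and a neighbourhood $U$ of $X$, such that no smooth metric on $M$ with $scal_2\ge0$ agrees with $h$ outside $U$.
\end{theoremAlph}

Two questions remain open. We do not know whether degenerate points can be allowed everywhere in Theorem \ref{main}(i); Remark \ref{ricci} shows that for Ricci curvature they cannot if the smoothing has to respect symmetries. We also do not know whether uniform convergence suffices in Theorem \ref{necessary} for $scal_k$ with $1<k<n$.

Theorem \ref{main} and Corollary \ref{nonneg} are proved in Section \ref{S2}, Theorem \ref{necessary} in Section \ref{S3}, and Theorem \ref{example} in Section \ref{S4}. These sections are independent, apart from the use of Theorem \ref{main} for the last statement of Theorem \ref{necessary}.

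\section{Proof of Theorem \ref{main}}\label{S2}

In this section a \emph{glued metric} is a continuous Riemannian metric $h$ on $M$ whose restrictions $h_i$ to $M_i$ are smooth. We keep the coordinate $t$ fixed while deforming $h$, so $t$ need not be the distance from $X$. We write $\nu=\nabla t/|\nabla t|$.

\subsection{The smoothing}

Split $\R^n=\R^{n-1}\oplus\R\nu$. A symmetric form $D$ on $\R^{n-1}$ defines two algebraic curvature tensors $N(D)$ and $D\wedge D$ by
\[
N(D)(u,\nu,\nu,v)=D(u,v),\qquad (D\wedge D)(u,v,v,u)=D(u,u)D(v,v)-D(u,v)^2
\]
for $u,v\in\R^{n-1}$. Components of $N(D)$ with fewer than two entries $\nu$ are zero, as are components of $D\wedge D$ with an entry $\nu$.

A \emph{curvature function} is a real-valued function $\K$ on algebraic curvature tensors that is $O(n)$-invariant, concave and positively homogeneous of degree one. Such a function is Lipschitz and satisfies $\K(R+R')\ge\K(R)+\K(R')$. Examples are $Ric_k$, $scal_k$ and the least eigenvalue of the curvature operator.

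\begin{definition}\label{Kpos}
A symmetric form $A$ on $\R^{n-1}$ is \emph{$\K$-positive} if
\begin{enumerate}
\item $\K(N(D))\ge0$ for all $D$ in a neighbourhood of $A$, and
\item $\K(A\wedge A+\Lambda N(A))>0$ for some $\Lambda\ge0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{strict}
If $\K$ is positive on tensors with positive curvature operator, then every positive definite form is $\K$-positive. For $\K=Ric_k$ or $scal_k$, every strictly admissible form is $\K$-positive.
\end{lemma}

\begin{proof}
Let $A$ have eigenvalues $a_i>0$ and orthonormal eigenvectors $e_i$. The curvature operator of $A\wedge A+N(A)$ has eigenvalue $a_ia_j$ on $e_i\wedge e_j$ and $a_i$ on $e_i\wedge\nu$, so it is positive. Likewise $N(D)$ has non-negative curvature operator for $D\ge0$. This proves the first claim, which covers $Ric_k$. For $scal_k$, the Ricci tensor of $N(A)$ is $A\oplus\tr A$. So strict admissibility means $\K(N(A))>0$, and this implies both conditions.
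\end{proof}

The main step is the following.

\begin{proposition}\label{smoothing}
Let $\K$ be a curvature function, and let $h$ be a glued metric such that $\K\ge\kappa$ on $M_1$ and $M_2$ and $A$ is $\K$-positive at every point of $X$. Then for all small $\epsilon>0$ there is a smooth metric $g$ on $M$ with $g=h$ outside $\{|t|<\epsilon\}$ and $\K>\kappa$ on $\{|t|<\epsilon\}$. As $\epsilon\to0$, it converges to $h$ in $C^{0,\alpha}$ for every $\alpha<1$.
\end{proposition}

To construct $g$, extend $h_1$ and $h_2$ smoothly across $X$. The extensions need not satisfy the curvature bound. Since they agree on $TM|_X$, we can write
\[
h_1-h_2=2tB
\]
for a smooth symmetric tensor $B$. The second fundamental form of $X$ in the direction $\nu$ is the restriction of half the Lie derivative of the metric along $\nu$. It equals $\II_{\partial M_1}$ for $h_1$ and $-\II_{\partial M_2}$ for $h_2$. Hence
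\begin{equation}\label{AB}
A=|dt|\,B|_{TX}.
\end{equation}
Let $R_i(x)$ denote the curvature tensor of $h_i$ at $x\in X$.

\begin{lemma}\label{segment}
There is a smooth symmetric form $D$ on $TX$ such that, for all $s\in[0,1]$, the curvature tensor of $(1-s)h_1+sh_2$ along $X$ is
\[
(1-s)R_1+sR_2+s(1-s)\bigl(A\wedge A+N(D)\bigr).
\]
\end{lemma}

\begin{proof}
At a point of $X$ the metric is independent of $s$, and its derivatives are affine in $s$. The curvature is therefore a polynomial of degree at most two in $s$, so it equals $(1-s)R_1+sR_2+s(1-s)Q$ for some tensor $Q$. The metric induced on $X$ is independent of $s$, and the second fundamental form is $\II_{\partial M_1}-sA$. By the Gauss equation, the tangential part of $Q$ is $A\wedge A$. By the Codazzi equation, the components of $Q$ with exactly one entry $\nu$ vanish. The remaining components define $D$.
\end{proof}

Define a smooth function $\sigma\colon\R\to[0,1]$ by $\sigma=0$ on $(-\infty,-1]$, $\sigma=1$ on $[1,\infty)$, and
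\[
\sigma(\tau)=\Bigl(1+\exp\frac{-\tau}{1-\tau^2}\Bigr)^{-1}\qquad\text{for }|\tau|<1.
\]
Then $\sigma'\ge\sigma(1-\sigma)$ and $\sigma(\tau)+\sigma(-\tau)=1$. Set $F(t)=\int_{-\infty}^t\sigma(\theta/\epsilon)\,d\theta$, so that $F(t)-F(-t)=t$, and define
\begin{equation}\label{g}
g=h_1-2F(t)B=h_2-2F(-t)B.
\end{equation}

\begin{proof}[Proof of Proposition \ref{smoothing}]
The tensor $g$ is smooth and equals $h$ for $|t|\ge\epsilon$. The difference $g-h=-2F(-|t|)B$ is $O(\epsilon)$ and is uniformly Lipschitz. So $g$ is a metric for small $\epsilon$, and it converges as claimed.

The two expressions in \eqref{g} are exchanged by swapping $M_1$ with $M_2$ and $t$ with $-t$. It therefore suffices to estimate the curvature for $-\epsilon<t\le0$. Writing $s=F'(t)$, we have there
\begin{equation}\label{profile}
0<s\le\tfrac12,\qquad 0\le F\le\epsilon s,\qquad F''=\mu\,s(1-s)\quad\text{with }\mu\ge\epsilon^{-1}.
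\end{equation}

Cover $X$ by finitely many compact coordinate patches. For each metric considered, we express tensors in the orthonormal frame obtained by applying the Gram--Schmidt process to $\partial_1,\dots,\partial_{n-1},\partial_t$. Its last vector is $\nu$. Constants below are independent of $\epsilon$ and of the point.

The curvature tensor is affine in the second derivatives of the metric. The term of $R_g(u,v,v,u)$ that contains $F''$ is $F''B(z,z)$, where $z=dt(u)v-dt(v)u\in\ker dt$. Hence
\begin{equation}\label{split}
R_g(x,t)=\mathcal R(x,t,F,s)+F''N\bigl(\mathcal B(x,t,F)\bigr).
\end{equation}
Here $\mathcal R(x,t,a,s)$ is the curvature at $(x,t)$ of the metric $h_1-2\ell B$, where $\ell$ is the affine function with value $a$ and slope $s$ at $t$. The form $\mathcal B(x,t,a)$ is $|dt|^2B|_{\ker dt}$, computed in the same metric. Both $\mathcal R$ and $\mathcal B$ are smooth for small $t,a$ and $s\in[0,1]$, and neither depends on $\epsilon$. By \eqref{AB}, $\mathcal B(x,0,0)=|dt|A$.

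Since $\partial_a\mathcal R$ and $\partial_t\partial_s\mathcal R$ are bounded,
\[
\mathcal R(x,t,F,s)=\mathcal R(x,t,0,0)+\mathcal R(x,0,0,s)-\mathcal R(x,0,0,0)+O(F+|t|s).
\]
By \eqref{profile} the error is $O(\epsilon s)$. Now $\mathcal R(x,t,0,0)=R_{h_1}(x,t)$, the tensor $\mathcal R(x,0,0,s)$ is given by Lemma \ref{segment}, and $sR_1(x)=sR_{h_1}(x,t)+O(\epsilon s)$. So \eqref{split} becomes
\begin{equation}\label{key}
R_g(x,t)=(1-s)R_{h_1}(x,t)+sR_2(x)+s(1-s)\bigl(A\wedge A+N(D+\mu\mathcal B)\bigr)+O(\epsilon s).
\end{equation}

By Definition \ref{Kpos}(i), the quantity $\K(A\wedge A+\Lambda N(A))$ is non-decreasing in $\Lambda$. As $X$ is compact, we can fix $\Lambda$ and $c>0$ so that it is at least $c$ on all of $X$. The form
\[
E=\mathcal B+\mu^{-1}(D-\Lambda A)
\]
equals $|dt|A+O(\epsilon)$. Hence $\K(N(E))\ge0$ for small $\epsilon$, again by Definition \ref{Kpos}(i) and compactness. It follows that
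\[
\K\bigl(A\wedge A+N(D+\mu\mathcal B)\bigr)\ge\K\bigl(A\wedge A+\Lambda N(A)\bigr)+\mu\,\K(N(E))\ge c.
\]
Because $t\le0$, the tensors $R_{h_1}(x,t)$ and $R_2(x)$ in \eqref{key} are curvatures of the original metrics, not of their extensions. Both therefore have $\K\ge\kappa$, and we conclude that
\[
\K(R_g)\ge\kappa+c\,s(1-s)-C\epsilon s\ge\kappa+s\bigl(\tfrac c2-C\epsilon\bigr).
\]
This is greater than $\kappa$ for small $\epsilon$.
\end{proof}

\subsection{Preparing the metrics}

Fix a neighbourhood $U$ of $X$, contained in the collar. A \emph{small deformation} of a glued metric will mean a glued metric that agrees with it outside $U$, can be taken arbitrarily $C^2$-close to it on each $M_i$, and satisfies the same curvature bound, strictly wherever the original does.

\begin{lemma}\label{increase}
Let $h$ be a glued metric with $\K\ge\kappa$, where $\K=Ric_k$ or $scal_k$. If $A$ is admissible and no point of $X$ is degenerate, then a small deformation makes $A$ strictly admissible everywhere.
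\end{lemma}

\begin{proof}
The set $Z\subset X$ where $A$ is not strictly admissible is compact, and at each of its points $h_1$ or $h_2$ has $\K>\kappa$. Choose smooth functions $\psi_i\ge0$ on $M_i$, compactly supported in $U\cap\{\K(R_{h_i})>\kappa\}$, with $\psi_1+\psi_2>0$ on $Z$. Replace $h_i$ by $(1-2\delta|t|\psi_i)h_i$. For small $\delta>0$ this is a small deformation. It adds $\delta|dt|(\psi_1+\psi_2)h|_{TX}$ to $A$, and the sum of an admissible form and a positive definite form is strictly admissible.
\end{proof}

For $scal_k$, strictness can be spread along $X$ by the following version of Ehrlich's deformation \cite{Eh}.

\begin{lemma}\label{conformal}
Let $g$ be a smooth metric with $scal_k\ge\kappa$, and let $\rho$ be a smooth function with $d\rho\neq0$ on a compact set $Q$. Put $f=e^{-L/\rho}$ where $\rho>0$ and $f=0$ elsewhere. If $L$ is large and $\delta>0$ is small, then $e^{-2\delta f}g$ has $scal_k>\kappa$ on $Q\cap\{\rho>0\}$.
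\end{lemma}

\begin{proof}
Let $\phi=\delta f$. The Ricci tensor of $e^{-2\phi}g$ is
\[
Ric+(n-2)(\nabla^2\phi+d\phi^2)+\bigl(\Delta\phi-(n-2)|d\phi|^2\bigr)g.
\]
On $Q\cap\{\rho>0\}$ we have $d\phi=\phi L\rho^{-2}d\rho$ and $\nabla^2\phi=\phi L^2\rho^{-4}(d\rho^2+O(1/L))$, and $\phi\le\delta$. The new Ricci tensor is therefore at least $Ric+\phi L^2\rho^{-4}(|d\rho|^2-C/L-C\delta)g$. For large $L$ and small $\delta$ this is at least $Ric+c\phi L^2g$, with $c>0$ independent of $L$ and $\delta$. So the new metric has $scal_k\ge e^{2\phi}(\kappa+c\phi L^2)$, which exceeds $\kappa$ when $L$ is large.
\end{proof}

\begin{lemma}\label{spread}
Under the hypotheses of Theorem \ref{main}(ii), a small deformation achieves $scal_k>\kappa$ along $X$ on both sides and keeps $A$ admissible.
\end{lemma}

\begin{proof}
We may assume that $X$ is connected. Choose a closed collar $C=X\times[-\epsilon_0,\epsilon_0]\subset U$ and a point $p\in X$ that is not degenerate.

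We first arrange that $scal_k>\kappa$ on a non-empty open set $O\subset C\setminus X$. This is clear unless both metrics have $scal_k=\kappa$ at $p$. In that case $A$ is strictly admissible near $p$. In coordinates $(x,t)$ centred at $p$, let $\rho=r^2-|x|^2-|t|$ with $r$ small. On each $M_i$ this function is smooth and has no critical points, so Lemma \ref{conformal} applies with $Q=M_i\cap\{\rho\ge0\}$. We obtain a glued metric with $scal_k>\kappa$ on $\{\rho>0\}$. For small $\delta$, the form $A$ stays strictly admissible where it is changed.

Now take a Morse function $\rho$ on $C$ that is positive in the interior and equals $\epsilon_0-|t|$ near $\partial C$. As $C$ is connected and $n\ge2$, a diffeomorphism supported in the interior of $C$ moves its finitely many critical points into $O$. Apply Lemma \ref{conformal} on each $M_i\cap C$, with a small open neighbourhood of the critical points removed. For small $\delta$ the strict inequality persists on that neighbourhood, so $scal_k>\kappa$ throughout the interior of $C$. The conformal factor is smooth across $X$. Its normal derivatives therefore cancel in $\II_{\partial M_1}+\II_{\partial M_2}$, and $A$ is only multiplied by a positive function.
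\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (ii), first apply Lemma \ref{spread}, after which there are no degenerate points. In both cases Lemma \ref{increase} then makes $A$ strictly admissible. Lemma \ref{strict} and Proposition \ref{smoothing} complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonneg}]
Apply Lemma \ref{strict} and Proposition \ref{smoothing} with $\kappa=0$, taking for $\K$ either $Ric_1$ or the least eigenvalue of the curvature operator.
\end{proof}

\section{Proof of Theorem \ref{necessary}}\label{S3}

A lower bound for $Ric_k$ gives one for $scal_1$, and the two notions of admissibility agree. So we need only treat $scal_k$. Let $g_j\to h$ in $C^{0,\alpha}$ near $p$, with $scal_k(g_j)\ge\kappa$. In particular $scal(g_j)\ge n\kappa/k$. We use collar coordinates $x^1,\dots,x^{n-1},x^n=t$ centred at $p$, with $h_{ab}(p)=\delta_{ab}$. Repeated indices are summed.

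The plan is to write a curvature inequality as a lower bound for the divergence of a vector field that is linear in $\partial g$, and to pass to a weak limit. We begin by improving the coordinates.

\begin{lemma}\label{gauge}
After pushing $g_j$ forward by local diffeomorphisms, we may assume that $g_j\to h$ uniformly on a ball around $p$, and that the functions $\Delta_{g_j}x^a$ are uniformly bounded there.
\end{lemma}

\begin{proof}
Let $B$ be a small coordinate ball. Since $h$ is Lipschitz, $f^a=\Delta_hx^a$ lies in $L^\infty(B)$. Choose uniformly bounded smooth functions $f^a_j\to f^a$ in $L^2(B)$, and solve
\[
\Delta_{g_j}u_j^a=f_j^a\ \text{ in }B,\qquad u^a_j=x^a\ \text{ on }\partial B.
\]
These are divergence form equations with uniformly elliptic coefficients bounded in $C^{0,\alpha}$, and with bounded right-hand sides. Their solutions are therefore bounded in $C^{1,\alpha}(\overline B)$ \cite[Theorems 8.16 and 8.33]{GT}. Any $C^1$-limit of a subsequence solves the corresponding Dirichlet problem for $h$, so it equals $x^a$. Thus $u_j\to\mathrm{id}$ in $C^1(\overline B)$. For large $j$, the map $u_j$ is a diffeomorphism onto a set containing a fixed smaller ball, and $(u_j)_*g_j$ has the required properties.
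\end{proof}

For a metric $g$ in these coordinates, put $\theta_{ab}=g_{ab}-\delta_{ab}$, $w=\frac12\log\det g$ and $\Gamma^a=g^{bc}\Gamma^a_{bc}=-\Delta_gx^a$. Define
\[
Z^a(g)=\Gamma^a-g^{ab}\partial_bw+\tfrac12\bigl(\theta_{bc}\partial_b\theta_{ac}-\theta_{ac}\partial_b\theta_{bc}\bigr).
\]

\begin{lemma}\label{scalar}
There is $\eta=\eta(n)>0$ such that, wherever $|\theta|\le\eta$,
\[
\partial_aZ^a(g)\ge scal(g)+\tfrac18|\partial g|^2-|\Gamma|^2.
\]
\end{lemma}

\begin{proof}
Use $\partial_ag^{cd}=-\Gamma^c_{ae}g^{ed}-\Gamma^d_{ae}g^{ce}$ and $\Gamma^a_{ab}=\partial_bw$ in the coordinate formula for the scalar curvature. This gives
\[
scal=\partial_a(\Gamma^a-g^{ab}\partial_bw)+g^{cd}\Gamma^a_{bc}\Gamma^b_{ad}-g^{ab}\partial_aw\,\partial_bw.
\]
Up to $O(\eta|\partial g|^2)$, the middle term is $-\frac14|\partial g|^2+\frac12\partial_b\theta_{ac}\partial_a\theta_{bc}$. Moreover
\[
\partial_b\theta_{ac}\partial_a\theta_{bc}=\partial_a\bigl(\theta_{bc}\partial_b\theta_{ac}-\theta_{ac}\partial_b\theta_{bc}\bigr)+\partial_a\theta_{ac}\partial_b\theta_{bc},
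\]
and $\partial_a\theta_{ac}=\Gamma^c+\partial_cw+O(\eta|\partial g|)$. Therefore
\[
scal=\partial_aZ^a-\tfrac14|\partial g|^2+\tfrac12|\Gamma+\partial w|^2-|\partial w|^2+O(\eta|\partial g|^2).
\]
Since $\frac12|\Gamma+\partial w|^2\le|\Gamma|^2+|\partial w|^2$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{necessary}]
On a small ball around $p$, and for large $j$, Lemmas \ref{gauge} and \ref{scalar} give
\begin{equation}\label{Zbound}
\partial_aZ^a(g_j)\ge\tfrac18|\partial g_j|^2-C.
\end{equation}
Multiply by the square of a cut-off function and integrate by parts. Since $|Z|\le C|\partial g_j|$, we find that $g_j$ is bounded in $W^{1,2}_{loc}$. Hence $\partial g_j\to\partial h$ weakly in $L^2_{loc}$.

This has the following consequence. Let $Y(g)$ be a vector field that is linear in $\partial g$, with coefficients depending smoothly on $x$ and $g$, and suppose that $\partial_aY^a(g_j)\ge-C$. Then $\partial_aY^a(h)\ge-C$ as a distribution. The singular part of this distribution is given by the jump of $Y^n(h)$ across $X$, so
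\begin{equation}\label{jump}
[Y^n(h)]:=Y^n(h)|_{t=0^+}-Y^n(h)|_{t=0^-}\ge0.
\end{equation}
In computing jumps we use $[\partial_th_t]=-2A$.

Let $k=n$. By \eqref{Zbound} we can take $Y=Z$. At $p$ we have $\theta=0$, so $Z^n(h)=-\tr\partial_th_t$ on each side. Thus \eqref{jump} reads $2\tr A(p)\ge0$, as required.

Now let $k<n$. Let $P_0$ be any symmetric matrix with trace $k$ and eigenvalues in $(0,1)$. Choose linear functions $u^1,\dots,u^n$ of the coordinates such that the tensor
\[
P(g)=\sum_i\nabla u^i\otimes\nabla u^i
\]
satisfies $P(h)=P_0$ at $p$. Near $p$, and for large $j$, the eigenvalues of $kP/\tr P$ with respect to $g_j$ still lie in $(0,1)$, and their sum is $k$. This tensor is then a convex combination of orthogonal projections of rank $k$, and so $\langle Ric(g_j),P\rangle\ge\kappa\tr P/k\ge-C$. The vector field
\[
V(g)=\sum_i\bigl(\tfrac12\nabla|\nabla u^i|^2-\Delta u^i\,\nabla u^i\bigr)
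\]
is linear in $\partial g$. By the Bochner formula and Lemma \ref{gauge},
\[
\dv V(g_j)=\langle Ric(g_j),P\rangle+\sum_i\bigl(|\nabla^2u^i|^2-(\Delta u^i)^2\bigr)\ge-C.
\]
So \eqref{jump} applies to $Y=e^wV$. For a smooth function $u$ with tangential gradient $\nabla^Xu$, the jumps for the metric $h$ are
\[
\bigl[\tfrac12\partial_t|\nabla u|^2\bigr]=A(\nabla^Xu,\nabla^Xu),\qquad[\Delta u]=-(\tr A)\,\partial_tu.
\]
Hence $0\le[V^n(h)]=\langle\hat A,P_0\rangle$ at $p$. Since $k<n$, the matrix $P_0$ can be taken arbitrarily close to any orthogonal projection of rank $k$. Therefore $\hat A(p)$ is $k$-non-negative.

The last statement of the theorem follows by combining this with Theorem \ref{main}.
\end{proof}

\section{Proof of Theorem \ref{example}}\label{S4}

\subsection{The metric}

Let $T^2$ have coordinates $x,y\in\R/\sqrt2\pi\Z$. The metric
\[
dt^2+\frac{1+t^2}{2}\,dx^2+\frac{2t^2}{1+t^2}\,dy^2,\qquad t\ge0,
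\]
is smooth and complete on $S^1\times\R^2$. Let $M_1=\{t\le1\}$ and $M_2=\{t\ge1\}$, and glue them by the map that interchanges $x$ and $y$. In this section, then, $X=\{t=1\}$. At $t=1$ both coefficients equal $1$ and have derivative $1$. So the gluing map is an isometry and $A\equiv0$. With $\tau=\log t$, the glued metric is
\begin{equation}\label{h}
h=dt^2+t\bigl(e^{\beta}dx^2+e^{-\beta}dy^2\bigr),\qquad\beta(\tau)=-\int_0^\tau\tanh|s|\,ds.
\end{equation}

More generally, consider a metric
\begin{equation}\label{form}
dr^2+r\,\gamma(\log r),
\end{equation}
where $\gamma(\tau)$ is a path of metrics on $T^2$ with constant coefficients and determinant $1$. Denote $\tau$-derivatives by dots, and put $D=\gamma^{-1}\dot\gamma$. Both $D$ and $\dot D$ are trace-free and $\gamma$-self-adjoint. Let their eigenvalues be $\pm d$ and $\pm\mu$, with $d,\mu\ge0$. The tori have shape operator $S=(I+D)/2r$ and mean curvature $H=1/r$. The Ricci tensor is $-H'-\tr S^2$ in the normal direction and $-S'-HS$ tangentially, with no mixed terms. Its eigenvalues are thus $(2r^2)^{-1}(1-d^2,\mu,-\mu)$, and
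\begin{equation}\label{ode}
scal_2\ge0\iff\mu\le1-d^2.
\end{equation}
On each side of $X$ the metric \eqref{h} has $\mu=|\ddot\beta|=1-\dot\beta^2=1-d^2$. So $h_1$ and $h_2$ have $scal_2=0$. Their scalar curvature is $2/(1+t^2)^2$.

Let $U=\{t_1<t<t_2\}$, where $0<t_1<1<t_2$ are arbitrary. Suppose that $g$ is a smooth metric with $scal_2\ge0$ that equals $h$ outside $U$. Fix $t_0\in(0,t_1)$ and put $\Omega=\{t\ge t_0\}$. We will show that $g$ has the form \eqref{form} on $\Omega$, and then derive a contradiction from \eqref{ode}.

\subsection{Rigidity}

\begin{lemma}\label{harmonic}
There is a $g$-harmonic function $u$ on $\Omega$ that is constant on $\partial\Omega$ and satisfies
\[
|\nabla^l(u-\log t)|=O(t^{-1-l})\qquad\text{for }l=0,1,2\text{ as }t\to\infty.
\]
\end{lemma}

\begin{proof}
As $\log t$ is $h$-harmonic, $\Delta_g\log t$ has compact support. The Riesz representation theorem gives a solution $\psi$ of $\Delta_g\psi=-\Delta_g\log t$ that vanishes on $\partial\Omega$ and has finite Dirichlet energy. For $t\ge t_2$ its Fourier coefficients $\psi_m(\tau)$, $m\in\sqrt2\,\Z^2$, satisfy
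\[
\ddot\psi_m=q_m\psi_m,\qquad q_m=\frac{1+t^2}2\,m_1^2+\frac{2t^2}{1+t^2}\,m_2^2\ge|m|^2.
\]
Finite energy forces $\psi_0$ to be constant and $|\psi_m(t)|\le|\psi_m(t_2)|(t/t_2)^{-|m|}$ for $m\ne0$, where we now regard $\psi_m$ as a function of $t$. So $\psi-\psi_0=O(t^{-1})$. The universal covers of the regions $\{T/2\le t\le2T\}$, with the metrics $T^{-2}h$, have uniformly bounded geometry. Interior elliptic estimates there give the bounds on the derivatives. Take $u=\log t+\psi-\psi_0$.
\end{proof}

The next lemma uses Stern's method \cite{St} of combining the Bochner formula with the Gauss--Bonnet theorem on the level sets of a harmonic function. Write $v=|\nabla u|$ and $W=e^uv$. At regular points let $\nu=\nabla u/v$, and let $S$, $H$ and $K$ be the shape operator, mean curvature and Gauss curvature of the level set. Put $\sigma=scal-Ric(\nu,\nu)$, so that $\sigma\ge scal_2\ge0$.

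\begin{lemma}\label{rigid}
We have $W\equiv1$, $\sigma\equiv0$ and $K\equiv0$ on $\Omega$.
\end{lemma}

\begin{proof}
At regular points, harmonicity gives $\partial_\nu v=-Hv$, and the Bochner formula gives $\Delta\log v=Ric(\nu,\nu)+|S|^2-H^2$. By the Gauss equation the right-hand side is $\sigma-2K$. Hence
\begin{equation}\label{W}
\Delta W=W\bigl(|\nabla\log W|^2+\sigma-2K\bigr).
\end{equation}

We first compute the boundary terms. By Lemma \ref{harmonic}, $u$ is proper and tends to infinity. So its minimum is taken on $\partial\Omega$, where $v>0$ by the Hopf lemma. The flux of $\nabla u$ through $\partial\Omega$ equals its flux at infinity, which is that of $\nabla\log t$. Thus the mean value of $v$ on $\partial\Omega$ is $1/t_0=H$. Since $\partial_\nu W=e^uv(v-H)$,
\[
\int_{\partial\Omega}\partial_\nu W=e^{u|_{\partial\Omega}}\int_{\partial\Omega}(v-H)^2\ge0.
\]
At infinity, Lemma \ref{harmonic} gives $W\to1$ and $|\nabla W|=O(t^{-2})$, while the level sets of $u$ are graphs over $T^2$ of area $O(t)$. So the flux of $\nabla W$ through $\{u=s\}$ tends to zero as $s\to\infty$.

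To deal with critical points, note that the Bochner and Kato inequalities give $\Delta v\ge-Cv$ in the sense of distributions on compact sets. As $v$ is locally Lipschitz, we also have $\Delta W\ge-Cv$. So $\Delta W$ is a Radon measure, and the preceding paragraph shows that
\begin{equation}\label{mass}
\limsup_{s\to\infty}\ (\Delta W)(\{u\le s\})\le0.
\end{equation}
Let $G$ be the union of the regular level sets. By Sard's theorem and the coarea formula, $\Omega\setminus G$ is a null set for the measure $v\,d\mathrm{vol}$. Hence $\Delta W$ is non-negative on $\Omega\setminus G$, and $G$ is dense in $\{W>0\}$.

No component of a regular level set is a sphere. Indeed, $\pi_2(\Omega)=0$, so a sphere would bound a compact region, on which $u$ would be constant. Thus $\int K\le0$ on each regular level set. Since $W/v=e^u$ is constant on level sets, \eqref{W} and the coarea formula give
\[
(\Delta W)(\{u\le s\})\ge\int_{G\cap\{u\le s\}}W\bigl(|\nabla\log W|^2+\sigma\bigr).
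\]
By \eqref{mass}, $\nabla W=0$ and $\sigma=0$ on $G$, and hence on $\{W>0\}$. As $W$ is continuous and tends to $1$, and $\Omega$ is connected, $W\equiv1$. Then $K\equiv0$ by \eqref{W}.
\end{proof}

\begin{lemma}\label{symmetric}
On $\Omega$ the metric $g$ is isometric to one of the form \eqref{form}, where $\gamma$ is smooth and equals $\diag(e^\beta,e^{-\beta})$ outside $(\log t_1,\log t_2)$.
\end{lemma}

\begin{proof}
The function $r=e^u$ satisfies $|\nabla r|=1$ and $\Delta r=1/r$. So its level sets have $H=1/r$, and $r=t_0$ on $\partial\Omega$. Transport the coordinates $x,y$ from $\partial\Omega$ along $\nabla r$, and write $g=dr^2+g_r$. By Lemma \ref{rigid} each $g_r$ is flat.

Every unit vector $e$ satisfies $scal-Ric(e,e)\ge0$, with equality for $e=\nu$. Hence $\nu$ is an eigenvector of the Ricci tensor, and the contracted Codazzi equation gives $\dv S=dH=0$ on each level set. A trace-free, divergence-free symmetric tensor on a flat $2$-torus is the real part of a holomorphic quadratic differential, so it is parallel. Thus $\partial_rg_r$ is parallel, and the Levi-Civita connection of $g_r$ is independent of $r$. It follows that $g_r$ has constant coefficients. Since $H=1/r$, we obtain the form \eqref{form}.

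For $t\le t_1$ the new coordinates are the old ones. For $t\ge t_2$ the scalar curvature is $2/(1+t^2)^2$, and it is also a function of $r$. So $r$ is constant on the level sets of $t$, and comparing mean curvatures gives $r=t$. On such a torus the old and new coordinates are both affine for the same flat metric, and the change of coordinates is homotopic to the identity. It is therefore a translation, and $\gamma$ is as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $\gamma$ be as in Lemma \ref{symmetric}, and consider the smooth function
\[
p=\frac{d}{d\tau}\log\gamma_{11}=\frac{\gamma(D\partial_x,\partial_x)}{\gamma_{11}}.
\]
We have $|p|\le d$, $D^2=d^2I$ and $\ddot\gamma=\gamma(D^2+\dot D)$. So by \eqref{ode},
\[
|\dot p|=\Bigl|d^2-p^2+\frac{\gamma(\dot D\partial_x,\partial_x)}{\gamma_{11}}\Bigr|\le d^2-p^2+\mu\le1-p^2.
\]
Let $\tau_i=\log t_i$. At $\tau_1<0$ and at $\tau_2>0$ we have $p=-\tanh|\tau|$. The last inequality therefore shows that $\artanh p$ is defined and $1$-Lipschitz on $[\tau_1,\tau_2]$. Comparing with its values at the two endpoints gives $\artanh p\le-|\tau|$, that is, $p\le\dot\beta$. But $p$ and $\dot\beta$ have the same integral over $[\tau_1,\tau_2]$, because $\log\gamma_{11}=\beta$ at both endpoints. Hence $p=-\tanh|\tau|$, which is not differentiable at $0$. This contradiction shows that $g$ does not exist.
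\end{proof}

\begin{remark}\label{ricci}
There is a similar obstruction for $Ric\ge0$ among metrics on $T^2\times\R$ that are invariant under $O(2)\times O(2)$. After reparametrization, such a metric is $e^{2a+2b}d\tau^2+e^{2a}dx^2+e^{2b}dy^2$. With $p=\dot a$ and $q=-\dot b$, it has $Ric\ge0$ if and only if
\[
\dot p\le0\le\dot q\qquad\text{and}\qquad\dot q-\dot p\ge2pq.
\]
Take $(p,q)=(e^{-2\tau},1)$ for $\tau\le0$ and $(p,q)=(1,e^{2\tau})$ for $\tau\ge0$. This gives a glued metric with $Ric\ge0$ and $A\equiv0$. An invariant local smoothing with $Ric\ge0$ would join values $(p_0,1)$ and $(1,q_1)$ with $p_0,q_1>1$, so it would have $p,q\ge1$. Over the smoothing region,
\[
2\int\dot a\le\int\frac{\dot q-\dot p}{q}\le\log q_1+p_0-1.
\]
The two outer expressions are determined by the metric outside that region, and they are equal for the glued metric. So equality holds throughout, which means that $\dot q-\dot p=2pq$ and $(q-1)\dot p=0$. Then $\dot p\le-2$ as long as $q=1$, and $\dot p=0$ once $q>1$. This is impossible for a smooth metric.
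\end{remark}

\end{document}
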